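\documentclass{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\NN}{\mathfrak{N}}
\newcommand{\TT}{\mathfrak{T}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\e}{\mathsf{e}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Two weight boundedness without side conditions]{A two weight fractional singular integral theorem without side conditions in the Lorentz scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a two weight $T1$ theorem with no energy hypothesis for every $\alpha$-fractional singular integral on $\R^n$, $0\le\alpha<n$, whose kernel has some positive H\"older regularity, and for every pair of locally finite measures $\sigma,\omega$. If $1\le p<2<q\le\infty$, then the offset $A_2^\alpha$ condition and the two quasicube testing conditions imply boundedness from the Lorentz space $L^{2,p}(\sigma)$ to $L^{2,q}(\omega)$. For elliptic operators the three conditions are also necessary.

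The range of exponents is sharp for kernels of regularity less than $n-\alpha$, since the estimate then fails when $p=2$ or $q=2$. At $p=q=2$ we extend the theorem with energy side conditions of Sawyer, Shen and Uriarte-Tuero from kernels of order $1+\delta$ to Lipschitz and H\"older kernels.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the $T1$ theorem of David and Journ\'e \cite{DaJo}, a singular integral is bounded on $L^2(\R^n)$ once it and its adjoint behave well on indicators of cubes. The two weight problem asks whether this principle, supplemented by a Muckenhoupt condition, governs the inequality
\begin{equation}\label{L2}
\|T^\alpha(f\sigma)\|_{L^2(\omega)}\lesssim\|f\|_{L^2(\sigma)}
\end{equation}
for arbitrary measures $\sigma$ and $\omega$.

\subsection{A brief history of the side conditions}

For the Hilbert transform, Nazarov, Treil and Volberg \cite{NTV2} gave a positive answer under a pivotal side condition, which Lacey, Sawyer and Uriarte-Tuero \cite{LaSaUr} weakened by introducing energy. The side condition was removed by Lacey, Sawyer, Shen and Uriarte-Tuero \cite{LaSaShUr} and Lacey \cite{Lac}, and Hyt\"onen \cite{Hyt} admitted common point masses.

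For general kernels of order $1+\delta$ in $\R^n$, Sawyer, Shen and Uriarte-Tuero \cite{SaShUr1}, \cite[Theorem 1]{SaShUr2} derived \eqref{L2} from testing, weak boundedness, tailed and punctured Muckenhoupt conditions, and two energy side conditions. See also Lacey and Wick \cite{LaWi}. Weak boundedness was eliminated from this theorem in \cite{SaShUr3}. The energy conditions remained, although they are not necessary \cite{SaShUr4}. The regularity requirement also remained, and had to be worked around in the recent paper \cite{LiShSaWi}.

Li, Shen, Volberg and Wick \cite{LiShVoWi} have now characterized \eqref{L2} by testing for the vector of classical Riesz transforms. Their proof uses derivatives of the kernel of order $n+1$, as well as its particular form. In another direction, Sawyer \cite{Saw} studied the restricted weak type inequality for general kernels under $A_\infty$ and doubling hypotheses on the measures.

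This paper keeps the full generality of \cite{SaShUr2}, lowers the regularity of the kernel, and deletes the energy conditions. We show that the $T1$ principle then holds from $L^{2,p}(\sigma)$ to $L^{2,q}(\omega)$ for all $p<2<q$, however close $p$ and $q$ are to $2$. Recall that $L^{2,2}=L^2$. We also show that neither strict inequality can be relaxed in general.

The proof starts from the random grids, surgery, and paraproduct and stopping forms of \cite{NTV1}, \cite{NTV2}. Two further ideas replace the side conditions. First, the cubes on which the pivotal estimate fails are sparse for $\omega$ once the size of their Poisson integral is fixed. This bounds the stopping form on $L^{2,1}\times L^{2,1}$ by the Muckenhoupt constant alone. Second, we group the level sets of the functions according to their $L^2$ mass, and start the stopping form at a different separation of scales for each pair of groups.

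\section{Statements of results}

Throughout, $0\le\alpha<n$ and $s=n-\alpha$. The measures $\sigma,\omega$ are locally finite positive Borel measures on $\R^n$, which may share point masses, and $|E|_\mu=\mu(E)$. Cubes are half open with sides parallel to the axes. We fix a globally biLipschitz map $\Omega$ of $\R^n$. A \emph{quasicube} is the image of a cube under $\Omega$. Side length $\ell(Q)$, center $c_Q$, dyadic grids and the other notions attached to cubes are transported by $\Omega$.

\subsection{Standard fractional singular integrals and the norm inequality}

Let $0<\delta\le1$. A real kernel $K$, set equal to zero on the diagonal, is \emph{standard of order $\delta$} if, for $x\ne y$ and $|x-x'|\le\frac12|x-y|$,
\begin{equation}\label{kernel}
|K(x,y)|\le\frac{C_{CZ}}{|x-y|^{s}},\qquad
|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\le\frac{C_{CZ}|x-x'|^\delta}{|x-y|^{s+\delta}}.
\end{equation}
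It has order $1+\delta$ if in addition $\nabla K$ satisfies \eqref{kernel} with $s+1$ in place of $s$. These last are the kernels of \cite{SaShUr2}, and they are in particular of order $1$.

Fix a smooth nondecreasing $\chi$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. The truncations of the operator $T^\alpha$ have kernels $\chi(|x-y|/a)\chi(b/|x-y|)K(x,y)$, and these are standard uniformly in $0<a<b<\infty$. All norm and testing constants include a supremum over truncations. Tangent line truncations could be used equally well.

For $1\le p\le\infty$ the Lorentz quasinorm is
\[
\|h\|_{L^{2,p}(\mu)}=\big\|\,t\,|\{|h|>t\}|_\mu^{1/2}\big\|_{L^p(dt/t)}.
\]
We abbreviate it to $\|h\|_{2,p}$. The norm of $f\mapsto T^\alpha(f\sigma)$ from $L^{2,p}(\sigma)$ to $L^{2,q}(\omega)$ is denoted by $\NN_{p,q}$.

\subsection{Quasicube testing conditions}

Restricting the norm inequality and its dual to indicators of quasicubes gives the constants
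\[
\TT_q=\sup_Q\frac{\|\one_QT^\alpha(\one_Q\sigma)\|_{L^{2,q}(\omega)}}{|Q|_\sigma^{1/2}},\qquad
\TT^*_{p'}=\sup_Q\frac{\|\one_QT^{\alpha,*}(\one_Q\omega)\|_{L^{2,p'}(\sigma)}}{|Q|_\omega^{1/2}}.
\]
The usual testing constants are $\TT_2$ and $\TT_2^*$. For $p\le2\le q$ we have $\TT_q\lesssim\TT_2$ and $\TT^*_{p'}\lesssim\TT_2^*$.

\subsection{Poisson integrals, Muckenhoupt and energy conditions}

Two distinct quasicubes of the same side length are \emph{neighbours} if they lie in a common dyadic grid and their closures meet. The offset and one-tailed constants are
\[
A_2^\alpha=\sup_{Q,Q'\text{ neighbours}}\frac{|Q|_\sigma|Q'|_\omega}{\ell(Q)^{2s}},\qquad
\mathcal A_2^\alpha=\sup_Q|Q|_\omega\int_{Q^c}\frac{d\sigma(y)}{(\ell(Q)+|y-c_Q|)^{2s}}.
\]
Clearly $A_2^\alpha\lesssim\mathcal A_2^\alpha$. The Poisson integral of order $\delta$ is
\[
\PP(Q,\mu)=\int\frac{\ell(Q)^\delta}{(\ell(Q)+|y-c_Q|)^{s+\delta}}\,d\mu(y).
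\]

Energy will be needed only at $p=q=2$. Fix any $r_0\in\mathbb N$ and $0<\varepsilon<1$. For a dyadic cube $G$, let $\mathcal M(G)$ consist of the maximal dyadic $W\subset G$ that are \emph{deeply embedded}, meaning that $\ell(W)\le2^{-r_0}\ell(G)$ and $\dist(W,\partial G)\ge\frac12\ell(W)^\varepsilon\ell(G)^{1-\varepsilon}$. Put
\[
\mathcal E_\delta^2=\sup\frac1{|S|_\sigma}\sum_i\sum_{W\in\mathcal M(G_i)}
\Big(\frac{\PP(W,\one_{S\setminus G_i}\sigma)}{\ell(W)^\delta}\Big)^2\inf_{z}\int_W|x-z|^{2\delta}d\omega(x).
\]
The supremum is over dyadic quasicubes $S$ in any grid, and disjoint dyadic $G_i\subset S$. A star indicates that $\sigma$ and $\omega$ are interchanged. For $\delta=1$ the infimum equals $\|\mathsf P_W^\omega\mathbf x\|^2_{L^2(\omega)}$ in the notation of \cite{SaShUr2}, so that $\mathcal E_1\lesssim\mathcal E_\alpha^{\rm strong}$.

\subsection{Statement of the theorems}

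A finite vector of standard kernels is \emph{elliptic} if $\max_j|K_j(x,y)|\ge c|x-y|^{-s}$ for all $x\neq y$. For a vector we add the constants of its components.

\begin{theorem}\label{main}
Let $0\le\alpha<n$ and $0<\delta\le1$, and let $T^\alpha$ have a standard kernel of order $\delta$.
\begin{enumerate}
\item If $1\le p<2<q\le\infty$, then
\[
\NN_{p,q}\lesssim\sqrt{A_2^\alpha}+\TT_q+\TT^*_{p'}.
\]
\item At the endpoint $p=q=2$,
\[
\NN_{2,2}\lesssim\sqrt{\mathcal A_2^\alpha+\mathcal A_2^{\alpha,*}}+\TT_2+\TT_2^*+\mathcal E_\delta+\mathcal E_\delta^*.
\]
\item Conversely, for an elliptic vector the conditions in \textup{(1)} are necessary, so that
\[
\NN_{p,q}\approx\sqrt{A_2^\alpha}+\TT_q+\TT^*_{p'},\qquad1\le p<2<q\le\infty.
\]
\end{enumerate}
The implied constants depend only on $n,\alpha,\delta,C_{CZ},\chi,\Omega,p,q$, on $r_0,\varepsilon$ in \textup{(2)}, and on the ellipticity constant in \textup{(3)}.
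\end{theorem}

Part (1) is the main result. It assumes no energy, pivotal, tailed or weak boundedness condition. In particular, $A_2^\alpha$ and the usual testing conditions give boundedness for all $p<2<q$ at once. Part (2) contains \cite[Theorem 1(1)]{SaShUr2}. Part (3) is the analogue in these Lorentz spaces of the general $T1$ conjecture \cite[Conjecture 2]{SaShUr2}. It needs no strong ellipticity when $\alpha\ge n/2$, and no restriction on $\Omega$.

\begin{theorem}\label{sharp}
Let $0<\beta\le2$ with $\beta<n-\alpha$, and let $\Omega$ be the identity. For every $m\in\mathbb N$ there are finitely supported measures $\sigma,\omega$ with disjoint supports, and a standard kernel of order $\beta$, such that
\[
C_{CZ}+\mathcal A_2^\alpha+\mathcal A_2^{\alpha,*}+\TT_2+\TT_2^*\lesssim1,\qquad\NN_{1,2}\gtrsim\sqrt m,
\]
uniformly in $m$. The punctured Muckenhoupt and weak boundedness constants of \cite{SaShUr2} are uniformly bounded as well.
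\end{theorem}

Since $\NN_{1,2}\lesssim\NN_{p,2}$, the estimate in Theorem \ref{main}(1) fails for these kernels when $p\le2=q$. By duality it fails when $p=2\le q$. For $\alpha<n-1$ this happens even within the class of \cite{SaShUr2}. Theorem \ref{sharp} makes no claim about elliptic kernels, or about kernels of order at least $n-\alpha$.

\section{Proof of Theorem \ref{main}: first reductions}

The proof occupies Sections 3--8. Replacing a truncated kernel $K$ by $K(\Omega x,\Omega y)$, and pulling back the measures, preserves \eqref{kernel} and changes all our constants by bounded factors. So we take $\Omega$ to be the identity. In proving (1) and (2) we fix one truncation and write $Th(x)=\int K(x,y)h(y)\,d\sigma(y)$. We use only that $K$ is standard, bounded, and zero for large $|x-y|$. We abbreviate $A_2^\alpha$ to $A$. Functions are real valued, and $\langle\cdot,\cdot\rangle$ is the pairing in $L^2(\omega)$.

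\subsection{Lorentz spaces and martingales}

Given a measure $\mu$ and a dyadic grid, let $\E_Ih$ be the average of $h$ on $I$. A null cube inherits the average on its parent $\pi I$. Let $\triangle_I$ be the martingale differences, $\mathsf Sh=(\sum_I|\triangle_Ih|^2)^{1/2}$ the square function, and $M^\mu$ the dyadic maximal function. By the inequalities of Doob and Burkholder \cite{Bur}, the operators $M^\mu$, $\mathsf S$ and all sums of distinct $\triangle_I$ are bounded on $L^t(\mu)$, $1<t<\infty$, with bounds depending only on $t$. By interpolation they are bounded on every $L^{2,u}(\mu)$.

We use the standard facts on Lorentz spaces \cite{Hun}: they increase with the second index, H\"older's inequality and its converse hold for $L^{2,q}$ and $L^{2,q'}$, and $L^{t,u}$ is normable for $t>1$, $u\ge1$. Moreover,
\begin{equation}\label{levels}
\|h\|_{2,u}\approx\|(a_l(h))_{l\in\mathbb Z}\|_{\ell^u},\qquad
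h_l=h\one_{\{2^l<|h|\le2^{l+1}\}},\quad a_l(h)=2^l|\{h_l\ne0\}|_\mu^{1/2}.
\end{equation}
In particular,
\begin{equation}\label{few}
\|h\|_{2,u}\approx\|h\|_2\quad\text{if $h$ takes at most $2^n$ nonzero values.}
\end{equation}

\begin{lemma}\label{Lorentz}
Let $1\le u\le2$. For any functions $v_l$, put $c_l^2=2^{-2l}\|v_l\|_4^4+2^{2l/3}\|v_l\|_{4/3}^{4/3}$. Then $\|\sum_l|v_l|\|_{2,u}\lesssim\|(c_l)\|_{\ell^u}$. In particular,
\begin{equation}\label{sumS}
\Big\|\sum_l\mathsf S(h_l)\Big\|_{2,u}\lesssim\|h\|_{2,u}.
\end{equation}
\end{lemma}

\begin{proof}
This is the argument of Marcinkiewicz. By the inequalities of Chebyshev and Minkowski,
\[
4^m\Big|\Big\{\sum_l|v_l|>2^m\Big\}\Big|_\mu\lesssim
\Big(\sum_{l\le m}2^{\frac{l-m}2}c_l^{1/2}\Big)^4+\Big(\sum_{l>m}2^{\frac{m-l}2}c_l^{3/2}\Big)^{4/3}
\lesssim\Big(\sup_l2^{-|l-m|/4}c_l\Big)^2.
\]
Take square roots and $\ell^u$ norms. For $v_l=\mathsf S(h_l)$ we have $c_l\lesssim a_l(h)$, which gives \eqref{sumS}.
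\end{proof}

\subsection{Random grids and good cubes}

Let $\D,\D'$ be independent random dyadic grids. The cubes of side $2^{-j}$ in such a grid are the standard ones translated by $\sum_{i>j}2^{-i}\zeta_i$, with $\zeta_i$ independent and uniform in $\{0,1\}^n$. Almost surely every bounded set lies in one cube of each grid. We expand $f$ using $\sigma$ and $\D$, and $g$ using $\omega$ and $\D'$. Expectation over the grids is denoted by $\mathbf E$.

Put $\gamma=\frac12\min\{\varepsilon,\delta/(s+\delta)\}$, with $\varepsilon=\frac12$ in part (1), and let $r\in\mathbb N$. A cube $J$ of either grid is \emph{good} if
\[
\dist(J,\partial I)\ge\ell(J)^\gamma\ell(I)^{1-\gamma}
\]
for all $I$ in the other grid with $\ell(I)\ge2^r\ell(J)$. Conditionally on its own grid, a cube is bad with probability $\lesssim\sum_{k\ge r}2^{-k\gamma}$. Let $f_{\rm good}$ and $f_{\rm bad}$ be the sums of $\triangle_If$ over good and bad cubes respectively.

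\begin{lemma}\label{bad}
For $1\le u\le2$ we have $\mathbf E\|f_{\rm bad}\|_{2,u}\le\epsilon_r\|f\|_{2,u}$, where $\epsilon_r\to0$ as $r\to\infty$, independently of the measure.
\end{lemma}

\begin{proof}
Orthogonality gives $\mathbf E\|h_{\rm bad}\|_2^2\lesssim2^{-r\gamma}\|h\|_2^2$. We also have uniform bounds in $L^{7/6}$ and $L^6$. Apply these to $h=f_l$ and use H\"older's inequality. The numbers $c_l$ associated with $v_l=(f_l)_{\rm bad}$ then satisfy $\mathbf Ec_l^2\lesssim2^{-cr}a_l(f)^2$ for some $c>0$. Since $u\le2$, Jensen's inequality and Lemma \ref{Lorentz} finish the proof.
\end{proof}

\section{The $A_2^\alpha$ condition and its necessity}

Define the punctured averages and the punctured maximal function
\[
V_\rho h(x)=\rho^{-s}\int_{0<|x-y|<\rho}|h(y)|\,d\sigma(y),\qquad M^\circ h=\sup_{\rho>0}V_\rho h.
\]

\begin{lemma}\label{averages}
The norm of $V_\rho$ from $L^2(\sigma)$ to $L^2(\omega)$ is $\lesssim\sqrt A$. Consequently,
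\begin{equation}\label{disjoint}
|E|_\sigma|G|_\omega\lesssim A\,\ell(Q)^{2s}\quad\text{for disjoint Borel subsets $E,G$ of a cube $Q$.}
\end{equation}
\end{lemma}

\begin{proof}
Tile $\R^n$ by cubes of side $\eta\rho$, with a fixed $\eta\le1/(10n)$. Suppose two tiles $P,P'$ contain points whose distance lies in $[\rho,2\rho)$. Then a hyperplane perpendicular to an axis separates them, and they lie in neighbouring cubes of side comparable to $\rho$. Hence
\begin{equation}\label{separated}
|P|_\sigma|P'|_\omega\lesssim A\rho^{2s}.
\end{equation}
Each tile has boundedly many such partners. So the operator with kernel $\one_{\{\rho\le|x-y|<2\rho\}}$ has norm $\lesssim\sqrt A\rho^s$. Summing over the radii $2^{-k}\rho$ bounds $V_\rho$. For \eqref{disjoint}, integrate $V_\rho\one_E$ over $G$ with $\rho=2\sqrt n\,\ell(Q)$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{main}(3)]
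The testing constants are $\lesssim\NN_{p,q}$ by definition and duality. Take $P,P'$ as above. If $\eta$ is small enough, ellipticity and \eqref{kernel} show that some $K_j$ has constant sign and modulus $\gtrsim\rho^{-s}$ on $P'\times P$. Choose a truncation that leaves it unchanged there, and apply the norm inequality to $\one_P$. This gives \eqref{separated} with $\NN_{p,q}^2$ in place of $A$. The preceding proof then gives \eqref{disjoint} with the same replacement, and so $A\lesssim\NN_{p,q}^2$.
\end{proof}

The next lemma adapts the classical weak type estimate for the maximal function to common point masses. The off-diagonal mass in its proof also appears in \cite[Section 2]{LiShVoWi}.

\begin{lemma}\label{weak}
If $|E|_\sigma<\infty$ and $t>0$, then $|\{M^\circ\one_E>t\}|_\omega\lesssim At^{-2}|E|_\sigma$.
\end{lemma}

\begin{proof}
Given a cube $Q$, choose $z\in Q$ maximizing $\omega(\{z\})$. Then
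\begin{equation}\label{puncture}
|Q|_\sigma|Q\setminus\{z\}|_\omega\le(\omega\times\sigma)\{(x,y)\in Q\times Q:x\ne y\}\lesssim A\,\ell(Q)^{2s}.
\end{equation}
To see the second inequality, partition $Q$ into small dyadic cubes and assign each to one of two sets by a fair coin. Take expectations in \eqref{disjoint} and let the mesh tend to zero.

Every ball lies in a cube of comparable size from one of finitely many shifted dyadic grids. It therefore suffices to treat $\sup_{Q\ni x}\ell(Q)^{-s}|E\cap Q\setminus\{x\}|_\sigma$, with $Q$ in one grid. The set where this exceeds $t$ is covered by the maximal cubes $Q$ with $|E\cap Q|_\sigma>t\ell(Q)^s$. For these, \eqref{puncture} gives $|Q\setminus\{z\}|_\omega\lesssim At^{-2}|E\cap Q|_\sigma$.

If $z$ also belongs to the level set, then $|E\cap Q'\setminus\{z\}|_\sigma>t\ell(Q')^s$ for some $Q'\ni z$, and $Q'\subset Q$ by maximality. Now \eqref{disjoint} gives $\omega(\{z\})\lesssim At^{-2}|E\cap Q|_\sigma$. Sum over $Q$.
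\end{proof}

\section{Preliminaries of NTV type}

\subsection{Poisson inequalities}

Write $\e_I(h)=\PP(I,|h|\sigma)|I|_\omega^{1/2}$. If $h$ vanishes on $3J$, then \eqref{kernel} and the vanishing mean of $\triangle_Jg$ give
\begin{equation}\label{cancel}
|\langle Th,\triangle_Jg\rangle|\lesssim\PP(J,|h|\sigma)\|\triangle_Jg\|_{L^1(\omega)}\le\e_J(h)\|\triangle_Jg\|_2.
\end{equation}
For every $x\in I$,
\begin{equation}\label{pointwise}
\PP(I,|h|\one_{I^c}\sigma)\lesssim\sum_{k\ge0}2^{-k\delta}V_{2^k\ell(I)}h(x)\lesssim M^\circ h(x).
\end{equation}
By Lemma \ref{averages}, it follows for disjoint cubes of one side length $\ell$ that
\begin{equation}\label{onescale}
\sum_{\ell(I)=\ell}\e_I(h\one_{I^c})^2\lesssim A\|h\|_2^2.
\end{equation}

For good $J\in\D'$ and $k\ge0$, let $J^{[k]}$ be the cube in $\D$ of side $2^{r+k}\ell(J)$ that contains $J$. Note that $3J\subset J^{[0]}$. Suppose that $R=J^{[k]}$ and that $I$ is any cube with $J\subset I\subset R$. For $y\notin R$, goodness gives
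\[
\ell(I)+|y-c_I|\gtrsim|y-c_J|\gtrsim(\ell(J)/\ell(R))^\gamma(\ell(R)+|y-c_R|).
\]
Since $\gamma(s+\delta)\le\delta/2$, every positive measure $\mu$ vanishing on $R$ satisfies
\begin{equation}\label{Poisson}
\PP(I,\mu)\lesssim\Big(\frac{\ell(I)}{\ell(R)}\Big)^{\delta}\Big(\frac{\ell(R)}{\ell(J)}\Big)^{\delta/2}\PP(R,\mu).
\end{equation}
Taking $I=J$ we obtain, for $h$ vanishing on $R$,
\begin{equation}\label{decay}
\sum_{J\text{ good}:\ J^{[k]}=R}\e_J(h)^2\lesssim2^{-k\delta}\e_R(h)^2.
\end{equation}

\subsection{Reduction to the below form}

Fix $I_0\in\D$ with $|I_0|_\sigma>0$, and a finite collection $\mathcal J$ of good cubes in $\D'$ with $J^{[0]}\subset I_0$. Put $d_{I_0}=\E_{I_0}f$, and $d_I=\E_If-\E_{\pi I}f$ for $I\subsetneq I_0$. Then $\sum_Id_I^2|I|_\sigma\le\|f\|_2^2$. The \emph{below form} is the bilinear form
\[
\B(f,g)=\sum_{J\in\mathcal J}\ \sum_{I\in\D:\,J^{[0]}\subset I\subset I_0}d_I\,\langle T\one_I,\triangle_Jg\rangle.
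\]
Let $\mathfrak M$ be the right side of Theorem \ref{main}(1) if $p<2<q$, and that of Theorem \ref{main}(2) if $p=q=2$.

\begin{proposition}\label{below}
For bounded $f$ supported in $I_0$ and bounded compactly supported $g$,
\[
|\B(f,g)|\le C_r\,\mathfrak M\,\|f\|_{L^{2,p}(\sigma)}\|g\|_{L^{2,q'}(\omega)},
\]
uniformly in the grids, $I_0$ and $\mathcal J$.
\end{proposition}

We first deduce the theorem. The use of surgery to avoid weak boundedness follows \cite{NTV1} and \cite{LaWi}.

\begin{proof}[Proof of Theorem \ref{main}(1) and (2)]
Assume $\mathfrak M<\infty$. Lemma \ref{averages} shows that our truncated operator is bounded from $L^2(\sigma)$ to $L^2(\omega)$. Hence the best constant $\NN$ in $|\langle Tf,g\rangle|\le\NN\|f\|_{2,p}\|g\|_{2,q'}$ is finite. We must show $\NN\lesssim\mathfrak M$.

Let $f,g$ be bounded, supported in a cube $Q$, and of norm one. Subtracting multiples of $\one_Q$ makes their integrals vanish, keeps their norms bounded, and changes $\langle Tf,g\rangle$ by $O(\TT_q+\TT^*_{p'})$. Almost surely $Q$ lies in some $I_0\in\D$ and in some cube of $\D'$. Thus $f=f_{\rm good}+f_{\rm bad}$, and likewise for $g$. By Lemma \ref{bad} we can fix $r$ so that
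\[
|\langle Tf,g\rangle|\le\mathbf E|\langle Tf_{\rm good},g_{\rm good}\rangle|+\tfrac14\NN.
\]
From now on constants may depend on $r$. By $L^2$ continuity we may omit cubes below an arbitrarily small side length. This leaves a finite sum of terms $\langle T\triangle_If,\triangle_Jg\rangle$ over good $I$ and $J$.

\emph{Separated sizes.} Sum first over $\ell(I)>2^r\ell(J)$. This replaces $f_{\rm good}$ by $\sum_{\ell(I)\ge2^r\ell(J)}d_I\one_I$, where $d_I$ are the coefficients of $f_{\rm good}$. The cubes $I$ containing $J$ give $\B(f_{\rm good},g_{\rm good})$, which is $O(\mathfrak M)$ by Proposition \ref{below}.

For the other cubes put $u_\ell=\sum_{\ell(I)=\ell}d_I\one_I$. By \eqref{cancel}, \eqref{decay} and \eqref{onescale}, they contribute at most a constant times
\[
\sum_{k\ge0}2^{-k\delta/2}\sqrt A\sum_\ell\|u_\ell\|_2\Big(\sum_{\ell(J)=2^{-r-k}\ell}\|\triangle_Jg\|_2^2\Big)^{1/2}\lesssim\sqrt A\|f\|_2\|g\|_2\lesssim\sqrt A.
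\]
The pairs with $\ell(J)>2^r\ell(I)$ are symmetric, with $(q',p')$ in place of $(p,q)$.

\emph{Comparable sizes.} Let $2^{-r}\le\ell(I)/\ell(J)\le2^r$. The pairs with $I\cap3J=\emptyset$ contribute $O(\sqrt A)$ by \eqref{cancel} and \eqref{onescale}. Each cube belongs to boundedly many of the remaining pairs. Fix such a pair, put $u=\triangle_If$, $v=\triangle_Jg$ and $\ell=\ell(I)$, and let $0<\eta<1$.

Tile space by cubes $R$ of side $\eta\ell$, and let $Z$ be the $\eta^2\ell$-neighbourhood of their boundaries. By averaging over translates, we can arrange that $\|u\one_Z\|_2^2\le2n\eta\|u\|_2^2$. Let $Z_I$ be the closed $\sqrt n\eta\ell$-neighbourhood of the boundaries of the children of $I$, and define $Z_J$ likewise.

Obtain $\tilde u$ from $u$ by deleting the tiles whose closures meet the boundary of a child of $J$. Obtain $\tilde v$ from $v$ in the same way, using $I$. The deleted parts lie in $Z_J$ and $Z_I$ respectively. On a tile retained for both functions, both are constant. So testing gives
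\[
\sum_R|\langle T(\one_R\tilde u),\one_R\tilde v\rangle|\lesssim\TT_q\|u\|_2\|v\|_2.
\]

It remains to consider $T'=T-\sum_R\one_RT\one_R$. By \eqref{few}, all restrictions of $u$ and $v$ have Lorentz norms comparable to their $L^2$ norms. Hence $|\langle T'(\tilde u\one_Z),\tilde v\rangle|\lesssim\sqrt\eta\,\NN\|u\|_2\|v\|_2$. The term $\langle T'(\tilde u\one_{Z^c}),\tilde v\rangle$ involves only $\eta^2\ell\le|x-y|\lesssim\ell$, so Lemma \ref{averages} applies to it. Using \eqref{few} also for the deleted parts, we get
\[
|\langle Tu,v\rangle|\lesssim(\TT_q+C_\eta\sqrt A+\sqrt\eta\,\NN)\|u\|_2\|v\|_2
+\NN\big(\|u\one_{Z_J}\|_2\|v\|_2+\|u\|_2\|v\one_{Z_I}\|_2\big).
\]

Given $\D$ and $I$, a fixed point lies in one of the relevant sets $Z_J$ with probability $O(\eta)$. The same holds with the grids interchanged. Summing and taking expectations, we conclude that $\NN\le C_\eta\mathfrak M+(\frac14+C\sqrt\eta)\NN$. Now choose $\eta$ small.
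\end{proof}

\section{Corona decomposition and splittings}

In this section and the next we prove Proposition \ref{below} for $p<2<q$. Sums in $J$ run over $\mathcal J$. The main step is the following estimate.

\begin{proposition}\label{threeterms}
To each $f$ there corresponds a function $U_f\ge0$, with
\begin{equation}\label{Ubound}
\|U_f\|_{L^{2,q}(\omega)}\le C_u\TT_q\|f\|_{L^{2,u}(\sigma)}\quad\text{for all }1\le u<2,
\end{equation}
such that for every $g$ and every integer $L\ge0$,
\[
|\B(f,g)|\lesssim L(\sqrt A+\TT_q)\|f\|_2\|g\|_2+\int U_f\,\mathsf Sg\,d\omega+2^{-L\delta/4}\sqrt A\,\|f\|_{2,1}\|g\|_{2,1}.
\]
\end{proposition}

It is important that $U_f$ does not depend on $L$. The three terms arise from the following splitting, in which each box shows the controlling constant and the spaces used:
\[
\begin{array}{ccccccc}
\B&=&\B_{\rm short}&+&\B_{\rm para}&+&\B_{\rm stop}\\[2pt]
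&&\boxed{\begin{array}{c}L(\sqrt A+\TT_q)\\L^2\times L^2\end{array}}&&
\boxed{\begin{array}{c}\TT_q\\L^{2,u}\times L^{2,q'}\end{array}}&&
\boxed{\begin{array}{c}2^{-L\delta/4}\sqrt A\\L^{2,1}\times L^{2,1}\end{array}}
\end{array}
\]

\subsection{The short form}

Let $\B_{\rm short}$ consist of the terms $I=J^{[k]}$ with $k<L$. Write $\one_I=\one_{J^{[0]}}+\one_{I\setminus J^{[0]}}$. By testing, \eqref{few} and \eqref{cancel},
\[
|\langle T\one_I,\triangle_Jg\rangle|\lesssim\big(\TT_q|J^{[0]}|_\sigma^{1/2}+\e_J(\one_{I\setminus J})\big)\|\triangle_Jg\|_2.
\]
Fix $k$ and $I$. A cube equals $J^{[0]}$ for at most $2^{rn}$ cubes $J$. So by \eqref{onescale}, the squares of the factors in parentheses sum to $O((\TT_q^2+A)|I|_\sigma)$. By Cauchy--Schwarz, each $k$ contributes $O((\TT_q+\sqrt A)\|f\|_2\|g\|_2)$, as required.

\subsection{The Calder\'on--Zygmund corona}

Assume $f\ne0$ in $L^2(\sigma)$. Define $\mathcal F$ by starting with $I_0$ and adding, for each $F\in\mathcal F$, the maximal dyadic $I\subset F$ with $\E_I|f|>2\E_F|f|$. Put $\alpha_F=\E_F|f|$. The cubes in $\mathcal F_m=\{F\in\mathcal F:2^m<\alpha_F\le2^{m+1}\}$ are disjoint, and their union $O_m$ lies in $\{M^\sigma f>2^m\}$. Thus
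\begin{equation}\label{Om}
\big\|(2^m|O_m|_\sigma^{1/2})_m\big\|_{\ell^u}\lesssim\|f\|_{2,u},\qquad1\le u\le2.
\end{equation}

For $I\subsetneq I_0$, let $\widehat I$ be the smallest member of $\mathcal F$ strictly containing $I$. Put $b_I=|d_I|$ if $I\notin\mathcal F$, and $b_I=2\alpha_{\widehat I}$ if $I\in\mathcal F$. Then
\begin{equation}\label{bI}
b_I\le4\alpha_{\widehat I},\qquad\sum_Ib_I^2|I|_\sigma\lesssim\|f\|_2^2.
\end{equation}

Let $Q\subset I_0$ be dyadic, and let $F$ be the smallest member of $\mathcal F$ containing it. We claim that
\begin{equation}\label{split}
\Big|\sum_{Q\subset I\subset I_0}d_I\one_I-(\E_Qf)\one_F\Big|\le\sum_{Q\subset I\subsetneq I_0}b_I\one_{\widehat I\setminus I}.
\end{equation}
Indeed, on $F$ the difference equals $-\sum_{Q\subset I\subsetneq F}d_I\one_{F\setminus I}$. The set $I_0\setminus F$ is the union of the sets $\widehat I\setminus I$ with $I\in\mathcal F$ and $F\subset I\subsetneq I_0$. At a point of such a set the difference is $\E_Rf$ for some $I\subsetneq R\subset\widehat I$, and $|\E_Rf|\le2\alpha_{\widehat I}$.

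For each $J$ with $J^{[L]}\subset I_0$, apply \eqref{split} with $Q=J^{[L]}$, and write $F(J)$ for the corresponding $F$. Define
\[
\B_{\rm para}=\sum_{J:\,J^{[L]}\subset I_0}(\E_{J^{[L]}}f)\langle T\one_{F(J)},\triangle_Jg\rangle,\qquad
\B_{\rm stop}=\B-\B_{\rm short}-\B_{\rm para}.
\]

\subsection{The paraproduct form}

Put
\[
S_F=\Big(\sum_{J\in\D':\,J\subset F}|\triangle_J(\one_FT\one_F)|^2\Big)^{1/2},\qquad
U_f=\Big(\sum_{F\in\mathcal F}\alpha_F^2S_F^2\Big)^{1/2}.
\]
Since $|\E_{J^{[L]}}f|\le2\alpha_{F(J)}$, the pointwise Cauchy--Schwarz inequality gives $|\B_{\rm para}|\le2\int U_f\,\mathsf Sg\,d\omega$.

The function $S_F$ vanishes off $F$, and $\|S_F\|_{2,q}\lesssim\TT_q|F|_\sigma^{1/2}$. Let $U_m=\sum_{F\in\mathcal F_m}\alpha_FS_F$. Its terms have disjoint supports, so their distribution functions add. Minkowski's inequality in $L^{q/2}(dt/t)$ yields
\[
\|U_m\|_{2,q}^2\le\sum_{F\in\mathcal F_m}\alpha_F^2\|S_F\|_{2,q}^2\lesssim\TT_q^2\,4^m|O_m|_\sigma.
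\]
For $u<2$ we have $U_f^u\le\sum_mU_m^u$, and $L^{2/u,q/u}$ is normable. Hence $\|U_f\|_{2,q}^u\le C_u\sum_m\|U_m\|_{2,q}^u$. Together with \eqref{Om}, this proves \eqref{Ubound}.

The estimate for $\B_{\rm stop}$ is given in the next section. Granting it, we finish the argument.

\subsection{Summation over level sets}

By homogeneity and \eqref{levels}, it suffices to prove $|\B(f,g)|\lesssim\sqrt A+\TT_q$ when $\sum_la_l(f)^p\le1$ and $\sum_la_l(g)^{q'}\le1$. For $i,j\ge0$ let
\[
f^i=\sum_{l:\ 2^{-i-1}<a_l(f)\le2^{-i}}f_l,\qquad g^j=\sum_{l:\ 2^{-j-1}<a_l(g)\le2^{-j}}g_l.
\]
These sums have at most $2^{(i+1)p}$ and $2^{(j+1)q'}$ terms. Therefore, for $1\le u\le2$,
\begin{equation}\label{pieces}
\|f^i\|_{2,u}\lesssim2^{-i(1-p/u)},\qquad\|g^j\|_{2,u}\lesssim2^{-j(1-q'/u)}.
\end{equation}

Since $\mathcal J$ is finite, $\B(f,g)=\sum_{i,j}\B(f^i,g^j)$. Apply Proposition \ref{threeterms} to each term, with $L=\lceil8(i+j)/\delta\rceil$. Because $p,q'<2$, the first terms sum to at most a constant times
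\[
(\sqrt A+\TT_q)\sum_{i,j}(i+j)\,2^{-i(1-p/2)}2^{-j(1-q'/2)}\lesssim\sqrt A+\TT_q.
\]
The third terms sum to at most a constant times $\sqrt A\sum_{i,j}2^{-2(i+j)}2^{i+j}\lesssim\sqrt A$.

For the second terms take $u=(p+2)/2$. Since $U_{f^i}$ is independent of $j$, their sum is
\[
\int\Big(\sum_iU_{f^i}\Big)\Big(\sum_j\mathsf Sg^j\Big)d\omega
\lesssim\TT_q\Big(\sum_i\|f^i\|_{2,u}\Big)\Big\|\sum_l\mathsf S(g_l)\Big\|_{2,q'}\lesssim\TT_q,
\]
by \eqref{Ubound}, \eqref{pieces} and \eqref{sumS}.

\section{The stopping form}

For $I\subsetneq I_0$ put $\theta_I=\PP(I,\one_{\widehat I\setminus I}\sigma)$. Let $\mathcal I_k$ be the collection of $I\subsetneq I_0$ of the form $J^{[k]}$ with $J\in\mathcal J$. By \eqref{split}, \eqref{cancel} and \eqref{Poisson},
\[
|\B_{\rm stop}|\lesssim\sum_{k\ge L}2^{-k\delta/2}\Sigma_k,\qquad
\Sigma_k=\sum_{I\in\mathcal I_k}b_I\theta_I\sum_{J:\,J^{[k]}=I}\|\triangle_Jg\|_{L^1(\omega)}.
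\]
The next lemma therefore completes the proofs of Proposition \ref{threeterms} and Theorem \ref{main}(1).

\begin{lemma}\label{stopping}
We have $\Sigma_k\lesssim(k+1)\sqrt A\,\|f\|_{L^{2,1}(\sigma)}\|g\|_{L^{2,1}(\omega)}$.
\end{lemma}

\begin{proof}
Call $I\in\mathcal I_k$ \emph{light} if $\theta_I^2|I|_\omega\le C_0A|I|_\sigma$, and \emph{heavy} otherwise. The constant $C_0$ is chosen below, independently of $k$. By Cauchy--Schwarz and \eqref{bI}, the light cubes contribute at most
\[
\sqrt{C_0A}\sum_Ib_I|I|_\sigma^{1/2}\Big(\sum_{J^{[k]}=I}\|\triangle_Jg\|_2^2\Big)^{1/2}\lesssim\sqrt A\|f\|_2\|g\|_2.
\]

Now fix $F\in\mathcal F$ and $t\in2^{\mathbb Z}$. Let $\mathcal H(F,t)$ be the collection of heavy cubes with $\widehat I=F$ and $t<\theta_I\le2t$. Suppose that $I\subset R$ both belong to it, with $\ell(I)=2^{-v}\ell(R)$. The cube $I$ contains a good cube of side $2^{-r-k}\ell(I)$. So \eqref{Poisson} gives
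\[
\PP(I,\one_{F\setminus R}\sigma)\le C2^{-\delta(v-k-r)/2}\theta_R\le t/2\qquad\text{if }v\ge k+v_0,
\]
where $v_0\geq1$ is a fixed integer. For such $v$ we must have $\PP(I,\one_{R\setminus I}\sigma)>t/2$. Then $I\subset\{M^\circ\one_R>ct\}$ by \eqref{pointwise}. Since $R$ is heavy, Lemma \ref{weak} gives
\[
|\{M^\circ\one_R>ct\}|_\omega\le CAt^{-2}|R|_\sigma\le\frac{4C}{C_0}|R|_\omega\le\frac12|R|_\omega,
\]
provided $C_0$ is large enough.

Divide $\mathcal H(F,t)$ into $k+v_0$ classes according to the residue of $\log_2\ell(I)$ modulo $k+v_0$. Let $E_R$ be what remains of $R$ after the smaller cubes of its class are removed. Within a class the sets $E_R$ are disjoint, and we have just shown that $|E_R|_\omega\ge\frac12|R|_\omega$. Let $M^\omega$ be the maximal function for $\omega$ in the grid $\D$. Then $\int_R|g|\,d\omega\le2\int_{E_R}M^\omega g\,d\omega$. By \eqref{pointwise}, each $R\in\mathcal H(F,t)$ lies in $F\cap\{M^\circ\one_F>ct\}$. Hence
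\[
\sum_{t\in2^{\mathbb Z}}t\sum_{R\in\mathcal H(F,t)}\int_R|g|\,d\omega\lesssim(k+1)\int_FM^\circ\one_F\cdot M^\omega g\,d\omega.
\]

Finally, $b_I\le4\alpha_{\widehat I}$ and $\sum_{J^{[k]}=I}\|\triangle_Jg\|_{L^1(\omega)}\le2\int_I|g|\,d\omega$. So the heavy cubes contribute at most $C(k+1)$ times
\[
\sum_F\alpha_F\int_FM^\circ\one_F\cdot M^\omega g\,d\omega
\le\sum_m2^{m+1}\int M^\circ\one_{O_m}\cdot M^\omega g\,d\omega
\lesssim\sqrt A\sum_m2^m|O_m|_\sigma^{1/2}\,\|g\|_{2,1}.
\]
The last step uses Lemma \ref{weak} and H\"older's inequality for $L^{2,\infty}$ and $L^{2,1}$. Now apply \eqref{Om} with $u=1$.
\end{proof}

\section{The endpoint with energy conditions}

We now prove Proposition \ref{below} for $p=q=2$. Put $\mathfrak A=\mathcal A_2^\alpha+\mathcal A_2^{\alpha,*}$ and $\varphi_J=\sum_{J^{[0]}\subset I\subset I_0}d_I\one_I$. It suffices to show that
\begin{equation}\label{endpoint}
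\sum_J\|\triangle_JT\varphi_J\|_{L^2(\omega)}^2\lesssim(\mathfrak A+\TT_2^2+\mathcal E_\delta^2)\|f\|_2^2.
\end{equation}
We pass to a coarser tree on which energy becomes a pivotal condition, and then argue as in \cite{NTV2}.

\subsection{The energy tree}

For each cube $W$ choose $z_W\in\overline W$ minimizing $\int_W|x-z|^{2\delta}d\omega$. Define a tree $\mathcal G\subset\D$ with root $I_0$ as follows. The \emph{successors} of $G$ are the maximal dyadic cubes $G'\subset W$ with $z_W\notin3G'$, as $W$ runs over $\mathcal M(G)$.

For such $G'$ we have $\ell(G')\le|x-z_W|$ on $G'$. Since $\dist(W,\partial G)\ge\ell(W)/2$, we also have $\PP(G',\mu)\lesssim(\ell(G')/\ell(W))^\delta\PP(W,\mu)$ when $\mu$ vanishes on $G$. So for disjoint $G_i\in\mathcal G$ inside a dyadic cube $S$,
\begin{equation}\label{pivotal}
\sum_i\mathsf X(G_i,S)\le C_1\mathcal E_\delta^2|S|_\sigma,\qquad
\mathsf X(G,S)=\sum_{G'\text{ successor of }G}\e_{G'}(\one_{S\setminus G})^2.
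\end{equation}

For $J\in\mathcal J$, let $G_0\supsetneq\dots\supsetneq G_\tau$ be the members of $\mathcal G$ containing $J^{[0]}$, and put $G_{\tau+1}=J^{[0]}$. Let $\mathcal T(G)$ consist of the dyadic $I\subset G$ such that either $\ell(I)\ge2^{-r_1}\ell(G)$, or $I\subset W$ and $z_W\in9I$ for some $W\in\mathcal M(G)$.

If the constant $r_1$ is large, then $G_{t+1}\in\mathcal T(G_t)$ for $0\le t\le\tau$. For $t<\tau$ this follows from the maximality of successors. For $t=\tau$, suppose that $\ell(J^{[0]})=2^{-k}\ell(G_\tau)$ with $k>r_1$. Since $\gamma<\varepsilon$, goodness gives
\[
\dist(J^{[0]},\partial G_\tau)\ge(2^{-(k+r)\gamma}-\sqrt n\,2^{-k})\ell(G_\tau)\ge\tfrac122^{-k\varepsilon}\ell(G_\tau).
\]
So $J^{[0]}$ lies in some $W\in\mathcal M(G_\tau)$. It lies in no successor, and hence $z_W\in3J^{[0]}$.

\begin{lemma}\label{generation}
We have $\sum_{I\in\mathcal T(G)}\e_I(h\one_{G\setminus I})^2\lesssim\mathfrak A\|h\one_G\|_2^2$.
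\end{lemma}

\begin{proof}
Assume that $h$ vanishes off $G$ and, by scaling, that $\ell(G)=1$. The cubes with $\ell(I)\ge2^{-r_1}$ are covered by \eqref{onescale}. For the others, with $I\subset W$, split $h=h\one_{3W}+h\one_{(3W)^c}$.

For the second piece, $\PP(I,\cdot)\lesssim(\ell(I)/\ell(W))^\delta\PP(W,\cdot)$. Its total contribution is therefore $\lesssim\sum_W\e_W(h\one_{W^c})^2$. Let $N_{k,\ell}$ be the $2^k\ell$-neighbourhood of the union of the $W\in\mathcal M(G)$ of side $\ell$. By maximality these $W$ satisfy $\dist(W,\partial G)\approx\ell^\varepsilon$. For all but $O(k+1)$ values of $\ell$, the number $2^k\ell$ is much smaller than $\ell^\varepsilon$, and then $\dist(y,\partial G)\approx\ell^\varepsilon$ on $N_{k,\ell}$. Hence $\sum_\ell\one_{N_{k,\ell}}\lesssim k+1$. By \eqref{pointwise} and Lemma \ref{averages},
\[
\Big(\sum_W\e_W(h\one_{W^c})^2\Big)^{1/2}\lesssim\sum_{k\geq0}2^{-k\delta}\sqrt{(k+1)A}\,\|h\|_2\lesssim\sqrt A\|h\|_2.
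\]

The same count shows that the cubes $3W$ have bounded overlap. So for the first piece it suffices to prove $\sum_{I:\,z\in9I}\e_I(h\one_{I^c})^2\lesssim\mathfrak A\|h\|_2^2$ for each $z$. Summing geometric series gives
\[
\sum_{I:\ x\in I,\ z\in9I}\PP(I,|h|\one_{I^c}\sigma)\lesssim\int_{y\ne x}\frac{|h(y)|\,d\sigma(y)}{(|x-z|+|y-z|)^s}.
\]
We check that the operator on the right has norm $\lesssim\sqrt{\mathfrak A}$. For $\alpha=0$ this is \cite[Lemma 2.2]{LiShVoWi}. Where $|x-z|$ and $|y-z|$ are comparable, apply Lemma \ref{averages} on dyadic annuli about $z$. Where $4\sqrt n|y-z|\le|x-z|$, use Hardy's inequality for measures on $[0,\infty)$ (\cite{Muc}, \cite{Hyt}):
\[
\int\Big(\int_{[0,t]}\phi\,d\mu\Big)^2d\nu(t)\le4\sup_{\rho\ge0}\big(\mu[0,\rho]\,\nu[\rho,\infty)\big)\int\phi^2d\mu.
\]
The condition it requires is
\[
|\overline B(z,\rho)|_\sigma\int_{|x-z|\ge4\sqrt n\rho}|x-z|^{-2s}d\omega(x)\lesssim\mathcal A_2^{\alpha,*},\qquad\rho>0,
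\]
which follows by using the cube with center $z$ and side $4\rho$. The remaining region is dual to this one.
\end{proof}

\subsection{Proof of the endpoint estimate}

Let $f_G$ be the sum of $\triangle_If$ over the $I\subset G$ that lie in no successor of $G$. Then $\sum_G\|f_G\|_2^2\le\|f\|_2^2$. Put $D_{I_0}=\E_{I_0}f$, and $D_{G'}=\E_{G'}f-\E_Gf$ for a successor $G'$ of $G$. Then $\sum_GD_G^2|G|_\sigma\le\|f\|_2^2$. Telescoping between $G_t$ and $G_{t+1}$ gives, $\sigma$-almost everywhere,
\[
\varphi_J=\sum_{t\le\tau}\psi_t+(\E_{J^{[0]}}f_{G_\tau})\one_{J^{[0]}}+D_{G_\tau}\one_{G_\tau}+\sum_{t<\tau}D_{G_t}\one_{G_t},
\qquad|\psi_t|\le\one_{G_t\setminus G_{t+1}}M^\sigma f_{G_t}.
\]
We estimate the contributions of these four terms to \eqref{endpoint}.

For the first, $(\sum_t\e_J(\psi_t))^2\lesssim\sum_t2^{\delta(\tau-t)/2}\e_J(\psi_t)^2$, and $G_{t+1}=J^{[k]}$ with $k\ge\tau-t-1$. So \eqref{cancel}, \eqref{decay} and Lemma \ref{generation} give the bound
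\[
C\sum_G\sum_{I\in\mathcal T(G)}\e_I(\one_{G\setminus I}M^\sigma f_G)^2\lesssim\mathfrak A\|f\|_2^2.
\]

For the second, fix $G\in\mathcal G$ and a dyadic $R\subset G$. Write $\one_{J^{[0]}}=\one_R-\one_{R\setminus J^{[0]}}$. Testing, \eqref{decay} and Lemma \ref{generation} give
\[
\sum_{J:\ G_\tau=G,\ J^{[0]}\subset R}\|\triangle_JT\one_{J^{[0]}}\|_2^2\lesssim(\TT_2^2+\mathfrak A)|R|_\sigma.
\]
The dyadic Carleson embedding theorem, applied to each $f_G$, bounds this contribution by $C(\TT_2^2+\mathfrak A)\|f\|_2^2$.

The third term contributes at most $\TT_2^2\sum_GD_G^2|G|_\sigma$ by testing.

For the fourth, construct stopping cubes in $\mathcal G$, starting from $I_0$. The stopping children of $S$ are the maximal $G\subsetneq S$ in $\mathcal G$ such that
\[
\E_G|f|>4\E_S|f|\qquad\text{or}\qquad\mathsf X(G,S)>4C_1\mathcal E_\delta^2|G|_\sigma.
\]
By \eqref{pivotal} they have total $\sigma$-measure at most $\frac12|S|_\sigma$. Hence $\sum_S(\E_S|f|)^2|S|_\sigma\lesssim\|f\|_2^2$. Define $\widehat G$ relative to this family. Put $b_G=4\E_{\widehat G}|f|$ for stopping cubes and $b_G=|D_G|$ otherwise.

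If $\tau\ge1$ and $S$ is the smallest stopping cube containing $G_{\tau-1}$, the proof of \eqref{split} gives
\[
\Big|\sum_{t<\tau}D_{G_t}\one_{G_t}-(\E_{G_{\tau-1}}f)\one_S\Big|\le\sum_{1\le t<\tau}b_{G_t}\one_{\widehat{G_t}\setminus G_t}.
\]
The multiples of $\one_S$ contribute at most $16\TT_2^2\sum_S(\E_S|f|)^2|S|_\sigma$. Treating the right side as we treated the $\psi_t$, we get the bound $C\sum_Gb_G^2\mathsf X(G,\widehat G)$. This is $\lesssim\mathcal E_\delta^2\|f\|_2^2$: use \eqref{pivotal} for the stopping children of each $S$, and the failure of the stopping criterion for the other cubes. This proves \eqref{endpoint} and completes the proof of Theorem \ref{main}.

\section{Sharpness of the range of exponents}

We prove Theorem \ref{sharp} by building an operator on a finite probability tree and then placing the tree on a line. Cantor type constructions were used earlier in this subject in \cite{LaSaUr} and \cite{SaShUr4}. Put $\Lambda=\max\{6,100^{2s}\}$ and $\kappa=1-\beta/s>0$.

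\subsection{A model on a tree}

For a node $v$, let $|v|$ be its depth, $\sigma(v)$ its probability, and $\E_v$ the conditional mean over the leaves below it. We write $v\preceq Q$ if $v$ equals $Q$ or descends from it. The letter $J$ now denotes a leaf.

\begin{lemma}\label{tree}
For each $m$ there is a finite probability tree in which every node has at most three children, each of at most half its probability, together with numbers $c_{Q,J}$, $J\preceq Q$, and a function $f$ on the leaves, such that
\begin{enumerate}
\item[(a)] $c_{Q,J}^2\le\Lambda^{-2(|J|-|Q|)}\sigma(J)^{1-\kappa}\sigma(Q)^\kappa$;
\item[(b)] $\big|\sum_{Q:\,J\preceq Q\preceq v}c_{Q,J}\big|^2\le\sigma(J)$ whenever $J\preceq v$;
\item[(c)] $\|f\|_{L^4(\sigma)}^4\le3$ and $\sum_J\big|\sum_Qc_{Q,J}\E_Qf\big|^2\ge m/16$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{delay} of length $W\ge2$ is the following probability tree. Take the binary tree of depth $W$, and give each node of depth $j$ the mass $2^{-j}(1-\frac j{2W})$. To each node of depth $j<W$ attach a third child, called an \emph{exit}, of mass $2^{-j}/(2W)$. These masses are additive. The exits have total mass $\frac12$, while each has at most $1/W$ times the mass of its parent.

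Take delays numbered $0,1,\dots,m$, of lengths $W_0,\dots,W_m$. Run them in this order, with a fair sign $\xi_k$ tossed between delays $k-1$ and $k$. That is, graft a copy of each stage on every leaf of the previous one. Choose the lengths in reverse order so that
\[
W_k^\kappa\ge4\Lambda^{2n_k},\qquad n_k=1+\sum_{i>k}(1+W_i).
\]

If the path to $J$ leaves delay $k$ through an exit, let $v_k=v_k(J)$ be the parent of that exit. Let $\mathcal N(J)$ be the set of $1\le k\le m$ for which both $v_{k-1}$ and $v_k$ are defined. Define $c_{Q,J}$ by collecting terms in
\[
\sum_Qc_{Q,J}\E_Qh=\sigma(J)^{1/2}\sum_{k\in\mathcal N(J)}\xi_k(J)\,(\E_{v_k}h-\E_{v_{k-1}}h).
\]
A nonzero coefficient has $Q=v_k$ for some $k$. Then $c_{Q,J}^2\le4\sigma(J)$, $\sigma(Q)\ge W_k\sigma(J)$ and $|J|-|Q|\le n_k$. This gives (a).

In (b), the two terms belonging to an index $k$ cancel unless $v_k\preceq v\prec v_{k-1}$. This happens for at most one $k$.

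For (c) take $f=m^{-1/2}\sum_k\xi_k$. Then $\sum_Qc_{Q,J}\E_Qf=\sigma(J)^{1/2}m^{-1/2}\#\mathcal N(J)$. The mean of $\#\mathcal N(J)$ is $m/4$, so Jensen's inequality gives (c).
\end{proof}

\subsection{The measures and the kernel}

Put $w_v=\Lambda^{-|v|}$ and $\ell_v=(\sigma(v)w_v)^{1/(2s)}$. Passing to a child reduces $\ell_v$ by a factor of at least $100$. We assign to $v$ a closed segment $I_v$ of length $\ell_v$ on the first axis. Mark the points of $I_v$ at distances $0$, $\ell_v/3$ and $2\ell_v/3$ from its left end. The segments of the children of $v$ start at distinct marked points. For a leaf $J$, call the marked points $x_J^+,x_J^-,y_J$, and set
\[
\sigma=\sum_J\sigma(J)\delta_{y_J},\qquad\omega=\sum_Jw_J(\delta_{x_J^+}+\delta_{x_J^-}).
\]
Then $|I_v|_\sigma=\sigma(v)$ and $|I_v|_\omega\le4w_v$.

Let $\phi_J$ be smooth, equal to $\pm1$ at $x_J^\pm$, and supported within $\ell_J/20$ of these points. Let $\chi_Q$ be smooth, equal to $1$ on $I_Q$, and supported within $\ell_Q/20$ of it. We take them to be translates and dilates of two fixed functions. For $x\ne y$ define
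\[
K(x,y)=\sum_J\sum_{Q\succeq J}k_{Q,J}\phi_J(x)\chi_Q(y),\qquad k_{Q,J}=\frac{c_{Q,J}}{\sigma(Q)\sqrt{2w_J}}.
\]

By (a), $|k_{Q,J}|\le\ell_J^\beta\ell_Q^{-s-\beta}$. So for $0\le\theta\le\beta$, the homogeneous $C^\theta$ seminorm of the term indexed by $(Q,J)$ is $\lesssim|k_{Q,J}|\ell_J^{-\theta}\le\ell_Q^{-s-\theta}$. This term is supported where $|x-y|\le2\ell_Q$. The supports of the $\phi_J$ are disjoint, so at most two leaves enter any size or difference estimate. Summing the geometric series over their ancestors $Q$ with $\ell_Q\gtrsim|x-y|$, we see that $K$ is standard of order $\beta$, uniformly in $m$.

The functions $h_J=\phi_J/\sqrt{2w_J}$ are orthonormal in $L^2(\omega)$ and have integral zero, and
\begin{equation}\label{model}
T^\alpha(f\sigma)=\sum_Jh_J\sum_{Q\succeq J}c_{Q,J}\E_Qf\qquad\text{in }L^2(\omega).
\end{equation}
A wide enough truncation does not change this operator. Since $\sigma$ is a probability measure, $\|f\|_{2,1}\lesssim\|f\|_4$. Thus (c) gives $\NN_{1,2}\gtrsim\sqrt m$.

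\subsection{The Muckenhoupt and testing conditions}

Say that an $\omega$-atom $x$ and a $\sigma$-atom $y$ \emph{split at $v$} if $v$ is the last node whose segment contains both. Then $\ell_v/4\le|x-y|\le\ell_v$.

Along any chain $\Gamma$ of nodes, the operator with kernel
\[
\sum_{v\in\Gamma}\ell_v^{-s}\one_{I_v}(x)\one_{I_v}(y)=\sum_{v\in\Gamma}\frac{\one_{I_v}(x)}{\sqrt{w_v}}\,\frac{\one_{I_v}(y)}{\sqrt{\sigma(v)}}
\]
has norm $O(1)$ from $L^2(\sigma)$ to $L^2(\omega)$. Indeed, $w_v$ and $\sigma(v)$ at least halve at each step, so the Gram matrices of both systems of functions decay geometrically off the diagonal.

Fix a cube $R$. Call $v$ \emph{cut} if $I_v$ meets both $R$ and $R^c$. Since $R$ meets the axis in an interval, the cut nodes lie on two chains. Thus the kernel $|x-y|^{-s}$, restricted to pairs that split at a cut node, has norm $O(1)$.

These pairs include all those with exactly one point in $R$. This bounds the weak boundedness constant, which tests the operator on disjoint cubes. On the same pairs, $|x-y|^{-s}$ dominates a multiple of the rank one kernel $\one_R(x)\one_{R^c}(y)(\ell(R)+|y-c_R|)^{-s}$, and of its transpose. Hence $\mathcal A_2^\alpha+\mathcal A_2^{\alpha,*}\lesssim1$. As the supports are disjoint, \eqref{disjoint} gives $|R|_\sigma|R|_\omega\lesssim\ell(R)^{2s}$, which bounds the punctured constants.

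It remains to check testing. Each truncation is an integral of the kernels $K\one_{\{|x-y|\le\rho\}}$ against a signed measure in $\rho$ of total variation at most $2$. So we fix $\rho$, and sort the pairs in $R\times R$ by the node $v$ at which they split. Cut nodes contribute an operator of norm $O(1)$. Nodes with $\ell_v>4\rho$ contribute nothing. Nodes with $\rho<\ell_v\le4\rho$ have disjoint segments, and so also contribute an operator of norm $O(1)$.

What is left is the direct sum of the untruncated operators $\one_{I_v}T^\alpha\one_{I_v}$, over the maximal nodes with $I_v\subset R$ and $\ell_v\le\rho$. It therefore suffices to test on the segments $I_v$. By \eqref{model}, $T^{\alpha,*}(\one_{I_v}\omega)=0$ in $L^2(\sigma)$. In $\one_{I_v}T^\alpha(\one_{I_v}\sigma)$, the terms with $Q\preceq v$ have total squared norm at most $\sum_{J\preceq v}\sigma(J)=\sigma(v)$, by (b). The terms with $Q\succ v$ have a kernel bounded by $C\ell_v^{-s}$, so their total squared norm is $\lesssim\ell_v^{-2s}\sigma(v)^2w_v=\sigma(v)$. Hence $\TT_2+\TT_2^*\lesssim1$, and Theorem \ref{sharp} is proved. \qed

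\end{document}
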